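# Open Online TSP Beyond the Line: A Tight Bound for Fleets and New Bounds for One Agent

Claude

*Autonomous unpublished manuscript*

## Abstract

In the open online Traveling Salesman Problem, $k$ unit-speed agents must visit requests that appear over time in a metric space, finishing as early as possible. If the number of requests is known, the optimal competitive ratio is $2$. Without this knowledge, the best deterministic ratio for general metrics has been $1+\sqrt2\approx2.414$ for about twenty years. The known lower bounds were $2.04$ for one agent and $2$ for several.

We prove that $1+\sqrt2$ is optimal for fleets. Already on trees, no deterministic algorithm with $k\ge2$ agents beats $1+\sqrt2-2^{-\lceil k/2\rceil-3}$. For one agent, in contrast, we give a $2.216$-competitive algorithm. We also prove a single-agent lower bound of $2.103$, which separates general metrics from the line and improves the lower bound for open online dial-a-ride.

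Finally, we treat the number of requests as an untrusted prediction. For every robustness $\beta\in[1+\sqrt2,3)$, the best consistency attainable for all fleet sizes is exactly $2+1/\beta$.

## 1 Introduction

The online Traveling Salesman Problem (TSP) of Ausiello et al. [1] is a basic model of routing under uncertainty. Requests appear over time in a metric space, and an agent starting at the origin must visit each one after its release. The cost is the makespan. In the *closed* variant the agent must end at the origin, while in the *open* variant it may stop anywhere.

For one agent, the closed variant is well understood. Its optimal deterministic competitive ratio is $2$ in general metrics [1] and about $1.64$ on the line [1, 8]. The open variant has been solved on the line, where the ratio is about $2.04$ [8]. In general metrics, the best known ratio is $1+\sqrt2$. It goes back to Lipmann [11], and Bonifaci and Stougie [9] obtained it for any number of agents. The recent paper [4] still lists $2.04$ and $1+\sqrt2$ as the best single-agent bounds.

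Gouleakis, Lakis and Shahkarami [10] studied the problem on the line with predictions, assuming that the number $n$ of requests is known. They observe that this assumption alone makes the optimal open ratio $2$, since the agent can wait for the last request and then copy an optimal schedule. The same algorithm works in every metric space and for every fleet. They ask about removing the assumption and about optimal tradeoffs between consistency and robustness.

Thus everything above $2$ in the classical problem is the price of not knowing that the input has ended. We determine this price for fleets, and we narrow its range for one agent from both sides.

### 1.1 Our setup

All algorithms are deterministic. An algorithm with $k$ agents is compared with an optimal offline schedule that also has $k$ agents. As in [3, 9], running time is unrestricted. We write $c_k$ for the infimum of all $c$ such that every metric space admits a $c$-competitive algorithm for the open variant with $k$ agents.

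We also consider the $COUNT$ prediction model, in which the algorithm receives a possibly wrong prediction $\hat n$ of the number of requests. An algorithm is *$\alpha$-consistent* if it is $\alpha$-competitive whenever $\hat n=n$. It is *$\beta$-robust* if it is $\beta$-competitive for every prediction.

### 1.2 Our contributions

**Fleets.** Our main result matches the upper bound of Bonifaci and Stougie, up to a term exponentially small in the number of agents.

**Theorem 1.** *For every $k\ge2$,*
$$\max\left\{\frac{\sqrt{33}-1}{2},\ 1+\sqrt2-2^{-\lceil k/2\rceil-3}\right\}\ \le\ c_k\ \le\ 1+\sqrt2 .$$
*The lower bound holds on a finite tree. In particular, $\lim_{k\to\infty}c_k=1+\sqrt2$.*

The attack uses a distant cluster of requests that the algorithm can finish on time only by sending many agents. By the time they arrive, a single offline agent could have served the whole cluster. All other offline agents are then free for requests elsewhere. The same attack gives the exact value of a predicted request count.

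**Theorem 2.** *Let $1+\sqrt2\le\beta<3$. Under $COUNT$, the algorithm $REPLAY$ is $\beta$-robust and $(2+1/\beta)$-consistent for every $k$ and every metric space. For every $\alpha<2+1/\beta$ and all sufficiently large $k$, there is a tree on which no algorithm is both $\beta$-robust and $\alpha$-consistent.*

**One agent.** A single offline agent must serve both the old and the new requests, which limits how far apart they can be. Our algorithm $HOMEWARD$ uses this to go below $1+\sqrt2$.

**Theorem 3.** *For $k=1$, the algorithm $HOMEWARD$ is $\frac{4+\sqrt7}{3}\approx2.2153$-competitive in every metric space.*

For the lower bound, we let the agent choose among three equally short routes to a request. When it is halfway along one of them, we attack on the other two.

**Theorem 4.** *For $k=1$, there is a planar graph metric in which no algorithm has competitive ratio below $\frac{15+\sqrt{105}}{12}\approx2.1039$.*

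These theorems give two separations. General metrics are strictly harder than the line, and two agents are strictly harder than one, since $c_1<2.216<2.372<c_2$.

| Setting | Previous lower bound | Previous upper bound | Bounds after this paper |
|---|---|---|---|
| One agent | $2.04$ | $1+\sqrt2$ | $[2.103,\ 2.216]$ |
| Two agents | $2$ | $1+\sqrt2$ | $[2.372,\ 1+\sqrt2]$ |
| Arbitrary fleet size | $2$ | $1+\sqrt2$ | exactly $1+\sqrt2$ |
| Arbitrary fleet size, consistency under $COUNT$ at robustness $\beta\in[1+\sqrt2,3)$ | $2$ | $1+\sqrt2$ | exactly $2+1/\beta$ |

*Table 1: Results for the open variant in general metrics.*

### 1.3 Related work

**Online TSP.** Ausiello et al. [1] proved bounds of $2$ and $2.5$ for the open variant. Bjelde et al. [8] settled the line, and Baligács, Disser and Thelen [4] recently improved the bounds for the half-line. For fleets, Bonifaci and Stougie [9] complement their general bound with a $(1+O(\log k/k))$-competitive algorithm on the line. Theorem 1 shows that large fleets behave very differently on trees. To our knowledge, the best previous general lower bound for $k\ge2$ was $2$, which one request on a star already gives.

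The algorithm $REPLAY$ adds a prediction to the return-home strategies of [8, 9, 11]. The upper bound in Theorem 1 is due to [9], and we reprove it only for completeness. The second stage of the attack in Theorem 4 adapts the "critical requests" argument of [8], also used in [7].

**Online dial-a-ride.** In this generalization, each request must be carried from a source to a destination. The best known ratio for the open variant in general metrics is $2.457$, achieved by the algorithm Lazy [2, 3]. $HOMEWARD$ takes its reset test from Lazy, and its analysis follows the same kind of induction over trips. It differs from Lazy in moving home while idle and in letting the departure time depend on its position.

The best previous lower bound for open dial-a-ride is $2.0585$, for the non-preemptive version with finite capacity [7]. Since TSP is a special case, Theorem 4 raises this to $2.103$ in general metrics, for every capacity and with or without preemption.

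**Learning-augmented algorithms.** The consistency and robustness framework originates with Lykouris and Vassilvitskii [12]. The location predictions of [10] were extended to general metrics by Bampis et al. [5, 6], who also assume that $n$ is known.

## 2 Preliminaries

**The problem definition.** As usual for this problem [1], any two points $x,y$ of the metric space $(M,d)$ are joined by a path of length $d(x,y)$. Graphs include the interior points of their edges. There is an origin $o$, and we write $|x|=d(o,x)$.

An input is a finite set of requests. A request $q$ has a position, also denoted by $q$, and a release time $rel(q)\ge0$. All agents start at $o$ at time $0$ and move with speed at most $1$. A request is served when an agent first visits it at or after its release. The time at which an algorithm $ALG$ serves its last request is $|ALG|$. The algorithm is $c$-competitive if $|ALG|\le c\,|OPT|$ on every input.

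An online algorithm learns of a request at its release time and is never told that the input has ended. Hence, if two inputs have the same prediction and agree before time $t$, its agents follow the same trajectories up to time $t$.

**Notation.** We write $pos(t)$ for the position of an online agent at time $t$. Let $OPT(t)$ be the optimal makespan for the requests released up to and including time $t$. This function is nondecreasing and changes only at release times. Moreover,
$$OPT(t)\ge t\qquad\text{at every release time }t.\tag{1}$$

**A lemma on endpoints.** The following lemma concerns one agent. It bounds the distance from the end of a route to the later positions of any offline agent. The estimate is in the spirit of the analysis of Lazy [3].

**Lemma 1.** *Let $S$ be a set of requests with optimal makespan $V$. Let $e\in S$ satisfy at least one of the following conditions:*

1. *$rel(e)\ge V/3$.*
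2. *Some path of length at most $V$ starts at $o$, visits all of $S$ and ends at $e$.*

*If a trajectory $Z$ serves all of $S$ by time $V'$, then $d(e,Z(s))\le V'-V/3$ for every $s\in[V,V']$.*

*Proof.* Let $Z$ serve $e$ at time $\tau$, so that $\max\{rel(e),|e|\}\le\tau\le V'$. If $\tau\ge V/3$, then both $\tau$ and $s$ lie in $[V/3,V']$, and the speed limit gives the claim.

Otherwise $|e|<V/3$ and condition 2 holds. Closing its path with a shortest path from $e$ to $o$ gives a closed walk through $S$ of length at most $4V/3$. Hence $d(e,q)\le2V/3$ for all $q\in S$. By the optimality of $V$, the trajectory $Z$ serves some $q\in S$ at a time in $[V,V']$. Therefore
$$d(e,Z(s))\le d(e,q)+d(q,Z(s))\le\tfrac23V+(V'-V).\qquad\square$$

## 3 Fleets

This section proves Theorems 1 and 2. We give the algorithm first and then the matching attack.

### The $REPLAY$ algorithm

Fix $\beta\ge1+\sqrt2$ and let $\alpha=2+1/\beta$. We have
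$$\alpha\le\beta\qquad\text{and}\qquad2+1/\alpha\le\beta,\tag{2}$$
since each inequality is equivalent to $\beta^2-2\beta-1\ge0$.

> **Algorithm 1: $REPLAY$.** At each release time $t$, discard the current plan and do the following.
>
> 1. Set $V=OPT(t)$. Set $\gamma=\alpha$ if exactly $\hat n$ requests have been released, and $\gamma=\beta$ otherwise.
> 2. Move all agents to $o$ along shortest paths at unit speed.
> 3. At time $(\gamma-1)V$, start an optimal schedule for all released requests, shifted by $(\gamma-1)V$. Stop when it ends.

**Lemma 2.** *$REPLAY$ is $\alpha$-consistent and $\beta$-robust.*

*Proof.* We show by induction over the release times that Step 2 always ends by time $(\gamma-1)V$, and that every agent satisfies two bounds:

* $|pos(t)|\le t/\alpha$ at all times;
* $|pos(t)|\le t/\beta$ up to and including the first time at which $\gamma=\alpha$ is selected.

Consider a release at time $t$. If it brings the number of requests to exactly $\hat n$, the second bound applies. All agents are then home by time $(1+1/\beta)t=(\alpha-1)t$. At any other release they are home by time $(1+1/\alpha)t\le(\beta-1)t$, using (2). By (1), Step 2 ends on time in both cases.

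Moving home and waiting preserve both bounds. At any time $t$ after the start of Step 3, and until the next release,
$$|pos(t)|\le\min\{t-(\gamma-1)V,\ V\}\le\frac1\gamma\big(t-(\gamma-1)V\big)+\frac{\gamma-1}{\gamma}V=\frac t\gamma .$$
This completes the induction. The plan made at the last release ends by time $\gamma\,|OPT|$, where $\gamma\le\beta$ always and $\gamma=\alpha$ if $\hat n=n$. $\square$

For $\beta=1+\sqrt2$ we have $\alpha=\beta$. The prediction is then unused, and we recover $c_k\le1+\sqrt2$.

### A $(1+\sqrt2)$-attack

We first describe the idea. Suppose that the algorithm aims for ratio $2+\delta$. Call an agent *far* at time $t$ if $|pos(t)|>\delta t$. A far agent is too late for a new request at distance $t$ in another direction.

We release a cluster that one offline agent can serve by time $2$. From then on, the other $k-1$ offline agents could be anywhere, so the algorithm can afford only one far agent at a time. However, one agent is too slow to serve the whole cluster. The online agents must therefore take turns, and we show that the turns do not fit before the deadline.

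**The tree $\mathcal T_k$.** Let $k\ge2$ and $\eta=1/(k-1)$. A *broom* consists of an edge of length $1-\eta/2$ starting at $o$, with $k$ edges of length $\eta/2$ attached to its other end. Its $k$ leaves have distance $1$ from $o$ and distance $\eta$ from each other. A *ray* is an edge of length $3$ starting at $o$. The tree $\mathcal T_k$ consists of $k+1$ brooms and $2k-1$ rays, which share only $o$. A broom or ray is *empty* if it contains no online agent, except possibly at $o$.

**Lemma 3.** *Let $2<\alpha\le\beta<3$ and $\delta=\alpha-2$, and assume $\delta\beta<1$. Suppose that an algorithm with $k$ agents on $\mathcal T_k$ is $\alpha$-consistent and $\beta$-robust. Then*
$$1-\delta\beta\ \le\ (1-2\delta)\left(\frac{1-\delta}{1+\delta}\right)^{m},\qquad\text{where }m=\lceil(3-\beta)(k-1)\rceil .$$

To prove the lemma, give the algorithm the prediction $\hat n=2k-1$. At time $1$, choose an empty broom and release a request at each of its $k$ leaves. Call this input $I$. Its optimal makespan is $1$, because each offline agent can go straight to its own leaf.

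Number the requests in the order in which the algorithm serves them on $I$, and let $\theta_j$ be their service times. Since the broom was empty and the algorithm is $\beta$-robust,
$$2\le\theta_1\le\dots\le\theta_k\le\beta .$$

**Claim 3.1.** *On input $I$, at most one agent is far at any time $t\in[2,\beta]$.*

*Proof.* Suppose that two agents are far at time $t$. At least $k-1$ rays are empty at that time. Extend $I$ by releasing, at time $t$, a request at distance $t$ from $o$ on each of $k-1$ empty rays. The extended input has $2k-1$ requests, so the prediction is correct.

Offline, one agent serves all leaves of the broom by time $1+(k-1)\eta=2\le t$. The others go straight to the new requests. Thus $|OPT|=t$, and the algorithm must finish by time $\alpha t$.

A far agent reaches a new request only strictly after time $t+\delta t+t=\alpha t$. No agent can serve two new requests before time $t+t+2t>\alpha t$. Hence at most $k-2$ of the $k-1$ new requests are served on time, a contradiction. $\square$

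For each $j$, fix an agent that serves request $j$ at time $\theta_j$. Call an index $j<k$ a *handover* if the agents of requests $j$ and $j+1$ differ.

**Claim 3.2.** *There are at least $m$ handovers.*

*Proof.* If $j$ is not a handover, then $\theta_{j+1}-\theta_j\ge\eta$. Since $\theta_k-\theta_1\le\beta-2$, at most $(\beta-2)(k-1)$ of the $k-1$ indices are not handovers. $\square$

**Claim 3.3.** *If $j$ is a handover, then $1-\delta\theta_{j+1}\le\frac{1-\delta}{1+\delta}\,(1-\delta\theta_j)$.*

*Proof.* Let $t=(\theta_j+\theta_{j+1})/2\in[2,\beta]$. At time $t$, both agents are at distance at least $1-(\theta_{j+1}-\theta_j)/2$ from $o$. By Claim 3.1, one of them is not far. Hence
$$1-\frac{\theta_{j+1}-\theta_j}{2}\le\delta\,\frac{\theta_j+\theta_{j+1}}{2},$$
that is, $(1+\delta)\theta_{j+1}\ge2+(1-\delta)\theta_j$. It follows that
$$(1+\delta)(1-\delta\theta_{j+1})\le1+\delta-2\delta-\delta(1-\delta)\theta_j=(1-\delta)(1-\delta\theta_j).\qquad\square$$

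*Proof of Lemma 3.* The sequence $1-\delta\theta_j$ is nonincreasing. Its first term is at most $1-2\delta$, and its last term is at least $1-\delta\beta>0$. By Claims 3.2 and 3.3, at least $m$ of its steps multiply it by at most $(1-\delta)/(1+\delta)$. $\square$

We can now prove both theorems.

*Proof of Theorem 1.* The upper bound follows from Lemma 2. For the lower bound, suppose that an algorithm is $c$-competitive on $\mathcal T_k$ with $2<c<1+\sqrt2$. This also covers smaller ratios, since an algorithm remains competitive when $c$ is increased. By ignoring the prediction, the algorithm is $c$-consistent and $c$-robust.

Let $\delta=c-2$. Then $1-\delta c=1-2\delta-\delta^2>0$, so Lemma 3 applies. Since $3-c>1/2$, we have $m>(k-1)/2$ and thus $m\ge\lceil k/2\rceil$. Therefore
$$1-2\delta-\delta^2\le(1-2\delta)\left(\frac{1-\delta}{1+\delta}\right)^{\lceil k/2\rceil}.\tag{3}$$

Replacing the exponent by $1$ and simplifying gives $\delta^2+5\delta-2\ge0$. Hence $c\ge(\sqrt{33}-1)/2$.

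In particular $\delta>1/3$, so the right side of (3) is at most $\frac13\,2^{-\lceil k/2\rceil}$. The left side equals
$$(\sqrt2-1-\delta)(\sqrt2+1+\delta)\ \ge\ \tfrac83\,(1+\sqrt2-c).$$
Thus $1+\sqrt2-c\le2^{-\lceil k/2\rceil-3}$. $\square$

*Proof of Theorem 2.* The first statement is Lemma 2. For the second, we may assume $2<\alpha<2+1/\beta$. Then $\alpha\le\beta$ and $\delta\beta<1$, where $\delta=\alpha-2$. The left side of the inequality in Lemma 3 is a positive constant. Its right side tends to $0$ as $k\to\infty$, so the inequality fails for all sufficiently large $k$. $\square$

## 4 One Agent

Throughout this section, $k=1$ and there is no prediction.

### The $HOMEWARD$ algorithm

We use the constants
$$\kappa=\frac{1+\sqrt7}{3},\qquad\mu=\frac{2+\sqrt7}{3},\qquad\rho=\kappa+1=\frac{4+\sqrt7}{3}.$$
They satisfy
$$(2-\kappa)\mu=\kappa,\qquad\kappa\mu=\rho-\tfrac13,\qquad\frac{\rho+1}{\kappa}=\sqrt7=3\mu-2.\tag{4}$$

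We discard requests at $o$ with release time $0$, since every schedule serves them immediately. Thus $OPT(t)>0$ from the first release on.

The agent is always either on a *trip* or *homing*. A trip is a path that ends at a request and is followed at unit speed. A homing agent moves to $o$ along a shortest path at unit speed and then waits there. The algorithm keeps the set $W$ of requests released since the last departure. Initially $W$ is empty and the agent is homing.

> **Algorithm 2: $HOMEWARD$.** Simultaneous events are handled in the order below.
>
> 1. At a release time $t$, add the new requests to $W$. If $t+|pos(t)|\le\kappa\,OPT(t)$, call $t$ a *reset*, abandon any current trip and start homing.
> 2. When a trip is completed, start homing.
> 3. As soon as the agent is homing, $W\ne\emptyset$ and $t-|pos(t)|\ge\kappa\,OPT(t)$, depart on a trip chosen as follows, and then empty $W$.
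>    * If a reset has occurred since the last departure (or since the start), make a *full trip*. This is a shortest path from $pos(t)$ through all requests released so far, served or not.
>    * Otherwise, make a *follow-up trip*. This is a shortest path from $pos(t)$ through $W$, ending at a request of $W$.

The intuition is as follows. A request released early in a trip finds the agent close to the origin, so the agent can start over. A request released later has raised the optimum substantially, so the agent can finish its trip first. Lemma 1 bounds the cost of connecting to the new requests afterwards. The constants are chosen so that one of the two options is always available.

We now give the formal proof of Theorem 3. Let
$$h(t)=t-|pos(t)|-\kappa\,OPT(t).$$
We use three facts, which follow from (1) and the speed limit.

* **(F1)** A release that finds the agent at $o$ is a reset. In particular, the first trip is full.
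* **(F2)** The function $h$ is negative at every release time, and it is continuous from each release time until just before the next. In particular, no trip departs at a release time.
* **(F3)** Both $t-|pos(t)|$ and $t+|pos(t)|$ are nondecreasing.

**Definition 1.** Consider a trip that departs at time $T$ and is planned to end at request $e$ at time $F$. Its *value* is $V=OPT(T)$. The trip is *good* if $F\le\rho V$ and $e$ satisfies one of the two conditions of Lemma 1, where $S$ is the set of requests released by time $T$.

**Lemma 4.** *Every full trip is good.*

*Proof.* Let $t_0$ be the last reset before the departure time $T$. The agent is homing from $t_0$ until $T$. As long as it has not reached $o$,
$$t-|pos(t)|<t+|pos(t)|=t_0+|pos(t_0)|\le\kappa\,OPT(t_0)\le\kappa\,OPT(t).$$
Hence the trip departs from $o$. By (F2) we have $h(T)=0$, so $T=\kappa V$. The trip has length at most $V$, which gives both $F\le\rho V$ and condition 2 of Lemma 1. $\square$

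**Lemma 5.** *A follow-up trip is good if the preceding trip is good.*

Let the preceding trip have parameters $T,F,V,e$, and note that $|e|\le V$. Let the follow-up trip depart at time $T'$, with request set $W$ and value $V'$. No reset occurs in $(T,T']$. Thus the preceding trip is completed, and the agent is homing from time $F$ until time $T'$. Let $t_1$ and $t_2$ be the first and last release times in $(T,T']$.

The absence of a reset bounds $V'$ from both sides.

**Claim 4.1.** $\mu V\le t_1\le V'\le\sqrt7\,V$.

*Proof.* By (F3) and the departure rule, $t_1-|pos(t_1)|\ge\kappa V$. Since $t_1$ is not a reset, (1) gives $t_1+|pos(t_1)|>\kappa t_1$. Adding these inequalities yields $(2-\kappa)t_1>\kappa V$, so $t_1>\mu V$ by (4). Also, $t_1\le V'$ by (1).

Since $t_2$ is not a reset, (F1) gives $pos(t_2)\ne o$. Thus either $t_2\le F$, or the agent is still on its way from $e$ to $o$ at time $t_2$. On that way, $t+|pos(t)|$ is constantly equal to $F+|e|$. By (F3), in both cases
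$$\kappa V'=\kappa\,OPT(t_2)<t_2+|pos(t_2)|\le F+|e|\le(\rho+1)V .$$
The last inequality of the claim now follows from (4). $\square$

Let $Z$ be an optimal offline trajectory for the requests released by time $T'$. It visits every request of $W$ during $[t_1,V']$. Let $L$ be the length of a shortest path from $e$ through $W$. We bound $L$ in two ways.

**Claim 4.2.** $F+L\le\rho V'$.

*Proof.* Starting at $e$, one can move to $Z(t_1)$ and then follow $Z$. We have $t_1\in[V,V']$ and the preceding trip is good, so Lemma 1 gives
$$L\le(V'-V/3)+(V'-t_1).$$
By (4) and Claim 4.1,
$$F+L\le(\rho-\tfrac13)V+2V'-t_1=\kappa\mu V+2V'-t_1\le(\kappa-1)t_1+2V'\le\rho V'.\qquad\square$$

**Claim 4.3.** $|e|+L\le V'$.

*Proof.* The trajectory $Z$ serves $e$ at some time $\tau\in[|e|,V']$. If $\tau\le t_1$, then following $Z$ from time $\tau$ on visits all of $W$. Hence $L\le V'-|e|$.

Otherwise $e$ lies on the part of $Z$ between times $t_1$ and $V'$, whose length is at most $V'-t_1$. Moving along this part to its nearer end and then traversing all of it gives $L\le\frac32(V'-t_1)$. By Claim 4.1 and (4),
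$$|e|+L\le V+V'+\tfrac12V'-\tfrac32t_1\le V'+\tfrac12\big(2+\sqrt7-3\mu\big)V=V'.\qquad\square$$

*Proof of Lemma 5.* The last request of the follow-up trip belongs to $W$. By Claim 4.1, its release time is at least $t_1\ge\mu V'/\sqrt7>V'/3$. Thus condition 1 of Lemma 1 holds. It remains to bound the planned end time $F'$.

**Case 1.** $T'=F$. The trip starts at $e$, so $F'=F+L\le\rho V'$ by Claim 4.2.

**Case 2.** $T'>F$. By (F2), also $T'>t_2$. Just before $T'$, the agent is therefore homing with $W\neq\emptyset$, so $h$ is negative there. By continuity $h(T')=0$, that is, $T'=\kappa V'+|pos(T')|$.

The point $pos(T')$ lies on a shortest path from $e$ to $o$, so its distance from $e$ is $|e|-|pos(T')|$. By Claim 4.3,
$$F'\le T'+\big(|e|-|pos(T')|\big)+L=\kappa V'+|e|+L\le\rho V'.\qquad\square$$

*Proof of Theorem 3.* By Lemmas 4 and 5, every trip is good.

Whenever a trip is completed, all requests released before its departure have been served. This is clear for a full trip. For a follow-up trip it follows by induction, because the preceding trip was completed.

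After the last release, $W$ is nonempty, any current trip ends, and $h$ eventually becomes nonnegative. Thus one more trip departs. It has value $|OPT|$ and is never abandoned, so all requests are served by time $\rho\,|OPT|$. $\square$

### A $2.103$-attack

The attack has two stages. The first makes the agent late for two requests $A$ and $B$ at once, although an offline agent can serve them in either order without delay. In the second stage, the agent has served one of them, say $A$. Whenever it gets sufficiently close to $B$, a new request on the side of $A$ forces it to turn back.

**The space.** A *gadget* consists of $o$ and a vertex $x$, joined by three internally disjoint paths of length $1$. A half-line is attached to the midpoint of each path. Our space consists of two gadgets that share only $o$.

Suppose for contradiction that an algorithm is $(2+\delta)$-competitive in this space, where $0<\delta<(\sqrt{105}-9)/12$. Then
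$$\delta<0.11\qquad\text{and}\qquad3\delta(3+2\delta)<1.\tag{5}$$

**First stage.** At time $1$, choose a gadget that does not contain the agent, except possibly at $o$. Release a request at its vertex $x$. If nothing else is released, the optimum is $1$, so the agent must reach $x$ by time $2+\delta$. Let $u$ be the first time after $1$ at which it is at a midpoint of this gadget. Then
$$\tfrac32\le u\le\tfrac32+\delta .$$

At time $u$, release requests $A$ and $B$ on the half-lines of the other two midpoints, each at distance $u-\frac12$ from its midpoint. Both are at distance $u$ from $o$, at distance $u$ from $x$, and at distance $u+\frac12$ from the agent. Their mutual distance is $2u$.

From now on, we divide all times and distances by $u$. In the new units, $A$ and $B$ are released at time $1$, and
$$|A|=|B|=d(x,A)=d(x,B)=1,\qquad d(A,B)=2 .$$
The agent reaches neither of them before time $2+\lambda$, where by (5)
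$$\lambda=\frac1{2u}\ge\frac1{3+2\delta}>3\delta .$$
Fix $\varepsilon\in(0,0.01]$ with $2\varepsilon\le\lambda-3\delta$. We wait until the agent serves one of $A$ and $B$. By symmetry, assume that it serves $A$, at a time $s_0\ge2+\lambda$.

**Second stage.** Let $v(t)=\max\{t,3\}$. Let $z(t)$ be the point at distance $v(t)-3$ beyond $A$ on its half-line, so that
$$d(z(t),B)=v(t)-1\ge2 .$$
Every further request will be released at some time $t$ at the position $z(t)$. The request $A$ has this form too, with release time $t_0=1$.

**Claim 4.4.** *If the last request is $z(t)$, released at time $t$, then $|OPT|\le v(t)$.*

*Proof.* An offline agent visits $B$ at time $1$, $x$ at time $2$ and $A$ at time $3$, and then continues outwards. It is at each $z(t')$ at time $v(t')\ge t'$. $\square$

We release a new request whenever the distance from the agent to $B$ falls to the threshold
$$y(t)=(1+\delta)v(t)+1-t+\varepsilon .$$

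**Claim 4.5.** *We have $y(t)>1$ for all $t$, and $y(t)\le2-\varepsilon$ for $t\in[2+\lambda,6]$.*

*Proof.* For $t\le3$ we have $y(t)=4+3\delta-t+\varepsilon>1$. If also $t\ge2+\lambda$, this is at most $2+3\delta-\lambda+\varepsilon\le2-\varepsilon$. For $t\ge3$ we have $y(t)=1+\delta t+\varepsilon>1$. If also $t\le6$, this is at most $1.67$. $\square$

Say that *round $i$ is complete* if the following conditions hold:

* the last request released so far is $z(t_i)$, with release time $t_i\le4$;
* the agent has just served it, at a time $s_i\ge2+\lambda$;
* $B$ is still unserved.

Round $0$ is complete at time $s_0$.

**Lemma 6.** *If round $i$ is complete, the adversary can force round $i+1$ to be complete at a time $s_{i+1}\ge s_i+\varepsilon$. Moreover, $s_i<6$.*

*Proof.* If nothing more is released, the agent must still reach $B$ by time $(2+\delta)v(t_i)$, by Claim 4.4. Hence $s_i+v(t_i)-1\le(2+\delta)v(t_i)$, which gives
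$$s_i\le4(1+\delta)+1<6 .$$

By Claim 4.5, we have $d(pos(s_i),B)\ge2>y(s_i)$. The function $y$ is continuous and positive, and the agent must eventually reach $B$. So there is a first time $t>s_i$ with $d(pos(t),B)=y(t)$, and $B$ is unserved at that time. Set $t_{i+1}=t$ and release $z(t)$.

If the agent serves $B$ before $z(t)$, its makespan is at least
$$t+y(t)+v(t)-1=(2+\delta)v(t)+\varepsilon .$$
By Claim 4.4, this contradicts its competitiveness. Thus it serves $z(t)$ first. By the triangle inequality, it does so at a time
$$s_{i+1}\ge t+v(t)-1-y(t).\tag{6}$$

It must then reach $B$, so $s_{i+1}+v(t)-1\le(2+\delta)v(t)$. If $t\ge3$, combining this with (6) gives
$$3t-2-(1+\delta t+\varepsilon)\le(2+\delta)t,$$
and hence $t\le(3+\varepsilon)/(1-2\delta)<4$. Therefore $t_{i+1}\le4$ in every case, and round $i+1$ is complete.

Finally, $t\in[2+\lambda,4]$, so (6) and Claim 4.5 give $s_{i+1}\ge t+\varepsilon>s_i+\varepsilon$. $\square$

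*Proof of Theorem 4.* By Lemma 6, the times $s_i$ grow by at least $\varepsilon$ in each round but remain below $6$. This gives a contradiction after finitely many requests. Hence no algorithm has competitive ratio below
$$2+\frac{\sqrt{105}-9}{12}=\frac{15+\sqrt{105}}{12}.\qquad\square$$

## 5 Conclusion

For fleets of arbitrary size, the optimal deterministic ratio of open online TSP is $1+\sqrt2$. Not knowing the number of requests therefore costs exactly $\sqrt2-1$. An untrusted prediction of that number lowers the cost to exactly $1/\beta$ when it is correct, if robustness $\beta\in[1+\sqrt2,3)$ is required.

We have not determined the exact ratio for one agent, which now lies between $2.103$ and $2.216$. $HOMEWARD$ does no work while it waits at the origin, and using that time seems the natural next step. It also remains open to close the gap in Theorem 1 for each fixed $k$, to extend Theorem 2 to $\beta\ge3$, and to find the optimal randomized ratio for the open variant.
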